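\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\HH{\mathbb{H}}
\def\LL{\mathcal{L}}
\def\CC{\mathcal{C}}
\def\XX{\mathcal{X}}
\def\G{\Gamma}
\def\bs{\backslash}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}

\title[Discriminants of Hecke algebras]
{Discriminants of Hecke algebras for $\Gamma_0(N)$; arbitrary weight and integral cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of the discriminant of the Hecke algebra of newforms of any even weight $k$ and
squarefree level $N$ prime to $6$. In the level aspect this was known only in weight two.
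First, we give an asymptotic formula for its logarithm which is uniform in $k$ and $N$.
For fixed $k$, the root discriminant is $N^{k-\frac{1}{3(k-1)}+o(1)}$.
Second, we compute the Petersson covolume of the lattice of cusp forms with integer coefficients.
Third, we bound the index of the subgroup spanned by a maximal independent set of Hecke operators
below the Sturm bound, with an exponent which does not depend on the weight.
The proofs compare different weights by means of values at CM points and interpolation at the cusps.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we study discriminants of Hecke algebras, lattices of integral cusp forms, and
bases made of Hecke operators. Throughout, $k\ge 2$ is even and $N\ge1$ is squarefree and prime to $6$. Put
$$\varphi(N)=\prod_{p|N}(p-1),\qquad \psi(N)=\prod_{p|N}(p+1),\qquad \LL=\log\log (20N).$$
Implied constants are absolute unless a dependence is indicated.

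First, discriminants. Let $S_k(N)$ be the space of cusp forms of weight $k$ for $\G_0(N)$, and let
$H_k(N)$ be the set of normalized newforms of level $N$ in it. Put $d_{k,N}=|H_k(N)|$.
The operators $T_m$, $m\ge 1$, acting on the new subspace span a reduced ring $\T_k(N)$, which is
free of rank $d_{k,N}$ over $\Z$. Its normalization $\widetilde\T_k(N)$ is the product of the rings of integers of the
Hecke fields $\Q_f$, one for each Galois orbit $[f]$, and
$$\disc\T_k(N)=[\widetilde\T_k(N):\T_k(N)]^2\prod_{[f]}\disc \Q_f .$$
Thus the discriminant measures all congruences between newforms together with all ramification in
Hecke fields. The problem of finding its size is usually attributed to Mazur.

In weight two, Abbes and Ullmo related the discriminant to the Faltings height of $J_0(N)$
(see \cite[Theorem 5.1]{CEd} and \cite{U}). The asymptotic behaviour of this height was found by
Jorgenson and Kramer \cite{JK}, building on Michel and Ullmo \cite{MU}; see \cite{Ar} for recent
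work on these invariants. It follows that for prime $N$ the root discriminant in weight two is $N^{5/3+o(1)}$.
In higher weight there is no such abelian variety. An upper bound follows from the estimates of Sturm and
Deligne (cf. \cite{EC}, \cite{KMRX}). The contribution of a single prime has been studied by
Calegari and Emerton \cite{CEm} as the weight grows, and by Calegari and Stein \cite{CS} and Ahlgren and Rouse \cite{AR}
when that prime is the level. To our knowledge the growth in the level was not known for any $k>2$.

\begin{thm}\label{disc}
For all $k$ and $N$ as above,
$$\log\disc\T_k(N)=\frac{\varphi(N)}{12}\Big(k(k-1)\log (kN)-\frac13\log N\Big)+O(k^2N\LL^4).$$
\end{thm}

Since $N\ll\varphi(N)\LL$, this is an asymptotic formula whenever $k+N\to\infty$. In particular we have the following.

\begin{cor}
Put $\delta_{k,N}=(\disc\T_k(N))^{1/d_{k,N}}$.
\begin{enumerate}
\item (level-aspect) For fixed $k$, we have $\delta_{k,N}=N^{k-\frac1{3(k-1)}+o(1)}$ as $N\to\infty$.
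\item (weight-aspect) For fixed $N$, we have $\delta_{k,N}=k^ke^{O_N(k)}$ as $k\to\infty$.
\end{enumerate}
\end{cor}

The exponents for $k=2,4,6$ are $\frac53,\frac{35}9,\frac{89}{15}$. The theorem does not say how the discriminant is
shared between the index and the Hecke fields, and we do not treat other levels.

Second, integral cusp forms. Let $L_k(N)=S_k(N)\cap\Z[[q]]$. We use the Petersson norm
$\|f\|^2=\int_{\G_0(N)\bs\HH}|f|^2y^k\,d\nu$, where $d\nu=y^{-2}dx\,dy$, and write $\vol$ for the square root of the
Gram determinant of a lattice. Theorem \ref{disc} is deduced from

\begin{thm}\label{covol}
For all $k$ and $N$ as above,
$$\log\vol L_k(N)=-\frac{3k^2-6k+2}{72}\,\psi(N)\log N+O(k^2\psi(N)\LL).$$
\end{thm}

For a fixed group and $k\to\infty$, such lattices were studied by Berman and Freixas \cite{BF} and by
Chinburg, Guignard and Soul\'e \cite{CGS}. For curves without elliptic points, the arithmetic Riemann--Roch
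formula of Freixas \cite{Fr} expresses related volumes through intersection numbers and Selberg zeta values.
We do not use these results. We take the case $k=2$ from \cite{JK} and \cite{MU}, and our contribution is the
uniform passage from weight two to weight $k$.

This passage rests on two inequalities in opposite directions. In Section \ref{cm} we multiply by $E_4$ or $E_6$.
The cokernel consists of values at a CM point, and the ramification of these values at the primes dividing $N$
bounds the volume from below. In Section \ref{cusps} we multiply by $\Delta$. The cokernel consists of
initial Fourier coefficients, and H\"ormander's $L^2$-method \cite{Ho} bounds the volume from above.
The two bounds have the same main term per unit of weight, so both are sharp.

Third, Hecke operators. By Sturm's bound \cite{St}, the $T_m$ with $m\le k\psi(N)/12$ span $\T_k(N)\otimes\Q$.
One can ask how far a basis chosen among them is from a basis over $\Z$.

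\begin{thm}\label{index}
Let $T_{m_1},\dots,T_{m_d}$ be a basis of $\T_k(N)\otimes\Q$ with all $m_i\le k\psi(N)/12$. Then
$$\log\Big[\T_k(N):\sum_i\Z T_{m_i}\Big]\le\frac1{72}\varphi(N)\log N+O(k^2N\LL^4).$$
\end{thm}

\section{Integral cusp forms}

\subsection{Notation and a pointwise bound}
We write $\psi=\psi(N)$ and $L_k=L_k(N)$, and $\tau$ denotes the divisor function. We will often use
$$\sum_{p|N}\frac{\log p}{p}\ll\LL,\qquad \tau(N)\log N\ll\psi,\qquad \tau(N)\ll\frac{\psi}{p}\quad(p|N).$$
Put $n_k=\dim S_k(N)$. The dimension formulas (cf. \cite{Ma}) give
\begin{equation}\label{dim}
n_k=\frac{k-1}{12}\psi+O(\tau(N)),\qquad d_{k,N}=\frac{k-1}{12}\varphi(N)+O(\tau(N)).
\end{equation}
They also show that $n_{k+12}-n_k$ equals $\psi$ for $k\ge4$ and $\psi-1$ for $k=2$.

If $\Lambda'$ is a primitive sublattice of $\Lambda$, we give $\Lambda/\Lambda'$ the quotient norm, so that
$\vol\Lambda=\vol\Lambda'\cdot\vol(\Lambda/\Lambda')$. An injective linear map of norm at most $C$ multiplies the volume of a lattice
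of rank $r$ by at most $C^r$. The zero lattice has volume $1$.

The slash operator is normalized by $f|\gamma=(\det\gamma)^{k/2}(cz+d)^{-k}f(\gamma z)$.
For $w|N$, write the Atkin--Lehner matrix as $W_w=\gamma_w\,{\rm diag}(w,1)$ with $\gamma_w\in SL_2(\Z)$ and $\gamma_1=1$.
It acts as an isometric involution which preserves $L_k\otimes\Q$. The cusp $\gamma_w\infty$ has width $w$, and we define $a_{w,m}(f)$ by
\begin{equation}\label{exp}
(f|\gamma_w)(z)=w^{-k/2}(f|W_w)(z/w)=\sum_{m\ge1}a_{w,m}(f)q^{m/w}.
\end{equation}
The matrices $\gamma_w\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$ with $w|N$ and $0\le j<w$ represent
$\G_0(N)\bs SL_2(\Z)$. A sum or product over $\gamma$ will run over these $\psi$ matrices.
Most of the work is done with the lattice
$$\Lambda_k=\{f\in S_k(N)\ |\ a_{w,m}(f)\in\Z\ \text{ for all } w,m\}\subset L_k .$$
Let $\mathcal F$ be the usual fundamental domain of $SL_2(\Z)$.

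\begin{lem}\label{point}
Let $\Omega\subset\HH$ be compact, $z\in\Omega$ and $f\in S_k(N)$. Let $\mathcal B$ be an orthonormal basis of $S_k(N)$. Then
$$\sum_\gamma|(f|\gamma)(z)|^2y^k\ll_\Omega k\|f\|^2,\qquad
\sum_{g\in\mathcal B}\sum_\gamma|(g|\gamma)(z)|^2y^k\ll_\Omega k\psi .$$
\end{lem}
\begin{proof}
Let $B(z)$ be the hyperbolic disc of radius $1$ about $z$. Taylor expansion in the disc model shows that
$|g(z)|^2y^k\ll k\int_{B(z)}|g|^2y^kd\nu$ for holomorphic $g$. The function $\sum_\gamma|f|\gamma|^2y^k$ is
$SL_2(\Z)$-invariant with integral $\|f\|^2$ over $\mathcal F$, and $B(z)$ meets $O_\Omega(1)$ translates of $\mathcal F$.
This gives the first bound. The second follows, since $f\mapsto((f|\gamma)(z))_\gamma$ has rank at most $\psi$.
\end{proof}

\subsection{Integral models}
We recall some facts from \cite{DR} and \cite{Ka}. Let $B\in\{3,4\}$ and $G=GL_2(\Z/B\Z)$. Let $\XX$ be the
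compactified modular curve over $\Z[1/B]$ for a $\G_0(N)$-structure and a full level $B$ structure.
Let $\omega$ be its Hodge bundle and $D$ its divisor of cusps. The scheme $\XX$ is regular, projective and flat, it is smooth away from $N$, and
$D$ lies in the smooth locus. On a smooth fibre, $\omega^2\simeq\Omega^1(D)$. The group $G$ permutes the connected
components of each geometric fibre transitively.

For $p|N$, a connected component of the geometric fibre is the union of two copies $Y_\infty,Y_0$ of a smooth modular curve $Y$ of level prime to $p$.
They cross transversally at the supersingular points, which form the divisor of a section of $\omega_Y^{p-1}$.
We have $\omega|_{Y_\infty}\simeq\omega_Y$ and $\omega|_{Y_0}\simeq\omega_Y^p$.
The cusps above $\gamma_w\infty$ lie on $Y_\infty$ if $p\nmid w$, and on $Y_0$ if $p|w$.

The series \eqref{exp} is the value of $f$ on the Tate curve with the subgroup $\mu_{N/w}\times\langle q^{1/w}\rangle$.
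By the $q$-expansion principle, the order of $f\in L_k\otimes\Q$ along an irreducible component of a fibre is the least
valuation of its coefficients at any cusp on that component. In particular $\Lambda_k[1/B]=H^0(\XX,\omega^k(-D))^G$.
The next lemma is essentially in \cite[VII.3]{DR}.

\begin{lem}\label{val}
Let $0\ne f\in L_k\otimes\Q$, let $p$ be a prime, and put $\alpha_w=\min_m v_p(a_{w,m}(f))$.
Then $\alpha_w$ depends only on whether $p$ divides $w$. If $p|N$, then $\alpha_1\ge\alpha_p-\frac{k}{p-1}$.
\end{lem}
\begin{proof}
The first claim follows from the facts above. For the second, work on a connected component of $\XX$ over $W(\overline\F_p)$.
The divisor of $f$ as a section of $\omega^k$ is $\alpha_1Y_\infty+\alpha_pY_0+Z$, where $Z$ is effective and horizontal.
Since $Y_\infty\cdot Y_0=-Y_\infty^2=(p-1)\deg\omega_Y$, intersecting with $Y_\infty$ gives $k\ge(\alpha_p-\alpha_1)(p-1)$.
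\end{proof}

\begin{cor}\label{compare}
We have
$$\log\vol\Lambda_k=\log\vol L_k+\frac{k(k-1)}{24}\psi\log N+O(k^2\psi\LL).$$
\end{cor}
\begin{proof}
By \eqref{exp}, the forms with all $a_{N,m}(f)\in\Z$ make up the lattice $\Lambda'=N^{k/2}L_k|W_N$, whose volume is $N^{kn_k/2}\vol L_k$.
It contains $\Lambda_k$, and by Lemma \ref{val} the quotient is killed by $\prod_{p|N}p^{\lfloor k/(p-1)\rfloor}$.
Hence $\log[\Lambda':\Lambda_k]\ll kn_k\LL$. Now apply \eqref{dim}.
\end{proof}

For a cusp form $f$ of any even weight, put
$$\rho(f)=(a_{w,m}(f))_{w|N,\ 1\le m\le w}\in\C^{\psi}.$$

\begin{lem}\label{onto}
The kernel of $\rho:\Lambda_{k+12}\to\Z^\psi$ is $\Delta\Lambda_k$. Its image has index at most $96^\psi$ in $\Z^\psi$ if $k\ge4$, and
index at most $96^\psi$ in $\{c\in\Z^\psi\ |\ \sum_w w\,c_{w,w}=0\}$ if $k=2$.
\end{lem}
\begin{proof}
We have $\rho(f)=0$ exactly when $f/\Delta$ is a cusp form, and $\Delta/q$ is a unit of $\Z[[q]]$. This gives the kernel.
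The image therefore has rank $n_{k+12}-n_k$. If $k=2$, it lies in the stated hyperplane by the residue theorem for $(f/\Delta)\,dz$.
So it suffices to show that the torsion subgroup of the cokernel of $\rho$ is killed by $96$.

We first check that $H^1(\XX,\omega^k(-D))$ is torsion-free. Its formation commutes with base change, so it is enough to see that
its dimension is the same on all geometric fibres. On a connected component of a smooth fibre it is dual to $H^0(\omega^{2-k})$,
which has dimension $1$ if $k=2$ and $0$ otherwise. On $Y_\infty\cup Y_0$ it is dual to $H^0(\mathcal K(D)\otimes\omega^{-k})$, where $\mathcal K$ is the
dualizing sheaf. This bundle restricts to $\omega_Y^{p+1-kp}$ on $Y_0$ and to $\omega_Y^{p+1-k}$ on $Y_\infty$.
The former has negative degree. Hence the sections are those of $\omega_Y^{p+1-k}$ which vanish at the
supersingular points, that is, those of $\omega_Y^{2-k}$. The dimension is again $1$ or $0$, as required.

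Multiplication by $\Delta$ gives an exact sequence
$$0\longrightarrow\omega^k(-D)\longrightarrow\omega^{k+12}(-D)\longrightarrow\mathcal Q\longrightarrow0,$$
and truncated $q$-expansions identify $H^0(\mathcal Q)^G$ with $\Z[1/B]^\psi$. Suppose that a nonzero multiple of $c\in\Z^\psi$ lies in
$\rho(\Lambda_{k+12})$. The image of $c$ in $H^1(\XX,\omega^k(-D))$ is then torsion, hence zero. So $c$ lifts to a section of $\omega^{k+12}(-D)$.
Summing over $G$ shows that $|G|\,c\in\rho(\Lambda_{k+12}[1/B])$. Since $|G|=48$ for $B=3$ and $|G|=96$ for $B=4$, the claim follows.
\end{proof}

\subsection{Weight two}
Let $g=n_2$, and assume $g\ge2$. The Faltings height $h$ of $J_0(N)$ satisfies Noether's formula \cite{Fa}, \cite{MB}:
$$12h=\omega_{\rm Ar}^2+\sum_{p|N}s_p\log p+\delta_{\rm Fal}-4g\log2\pi .$$
Here $\omega_{\rm Ar}^2$ is the Arakelov self-intersection of the dualizing sheaf of the minimal regular model of $X_0(N)$,
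$s_p$ is the number of nodes of its geometric fibre at $p$, and $\delta_{\rm Fal}$ is Faltings' invariant. We quote three results:
$$\omega_{\rm Ar}^2=3g\log N+O(g\LL),\qquad \delta_{\rm Fal}=O(g),\qquad s_p=\frac{p-1}{12}\psi(N/p)+O(\tau(N)).$$
The first is due to Michel and Ullmo \cite{MU}, the second to Jorgenson and Kramer \cite{JK}, and the third follows from
\cite[VI.6]{DR} and Eichler's mass formula. Together with \eqref{dim} they give
\begin{equation}\label{height}
h=\frac{1}{36}\psi\log N+O(\psi\LL).
\end{equation}

\begin{prop}\label{two}
We have $\log\vol L_2=-\frac1{36}\psi\log N+O(\psi\LL)$.
\end{prop}
\begin{proof}
We may omit the finitely many $N$ with $g\le1$. Let $H\subset L_2$ be the lattice of forms $f$ such that $f\,dq/q$ is a section of the
dualizing sheaf of the Deligne--Rapoport model of $X_0(N)$ over $\Z$. This model is semistable, so $h=-\log\vol H+O(g)$ by the definition of $h$.

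Let $f\in L_2$ and $p|N$. The order of $f\,dq/q$ along the component at $p$ which does not contain $\infty$ is the valuation of $f|W_p$.
By Lemma \ref{val} applied to $f|W_p$, this integer is at least $-1-\frac2{p-1}$, hence at least $-1$.
So $pf\,dq/q$ is regular at $p$ and vanishes on the component containing $\infty$. It therefore restricts to a holomorphic
differential on the other component, a copy of $X_0(N/p)_{\F_p}$. This restriction is zero exactly when $f\,dq/q$ is regular at $p$.
Hence $\log[L_2:H]\le\sum_{p|N}\dim S_2(N/p)\log p\ll\psi\LL$, and \eqref{height} completes the proof.
\end{proof}

In the next two sections we study the quantity
$$e(k)=\log\vol\Lambda_k-\frac{k}{24}\psi\log N .$$

\section{Values at CM points}\label{cm}

Let $\kappa\in\{4,6\}$, and let $E=E_\kappa\in1+q\Z[[q]]$ be the Eisenstein series of level one. Put $K=k+\kappa$ and $t=12/\kappa$.
The zeros of $E$ in $\HH$ are simple and form the $SL_2(\Z)$-orbit of $z_0$, where $z_0=e^{2\pi i/3}$ if $\kappa=4$, and $z_0=i$ if $\kappa=6$.
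Since $E$ is a unit of $\Z[[q]]$, the sublattice $E\Lambda_k$ of $\Lambda_K$ is primitive. Let $Q=\Lambda_K/E\Lambda_k$.
By \eqref{dim} its rank is
\begin{equation}\label{rank}
r=\frac{\psi}{t}+O(\tau(N)).
\end{equation}

\subsection{The sublattice}

\begin{lem}\label{sub}
We have $\log\vol(E\Lambda_k)\ge\log\vol\Lambda_k-O(k\psi)$.
\end{lem}
\begin{proof}
Choose an orthonormal basis $\mathcal B$ of $S_k(N)$ which diagonalizes the Hermitian form $\|Ef\|^2$. By Jensen's inequality,
$$2\log\frac{\vol(E\Lambda_k)}{\vol\Lambda_k}=\sum_{g\in\mathcal B}\log\|Eg\|^2
\ge\int_{\mathcal F}\Big(\sum_{g\in\mathcal B}\sum_\gamma|g|\gamma|^2y^k\Big)\log(|E|^2y^\kappa)\,d\nu .$$
The logarithm is negative only on a fixed bounded part of $\mathcal F$, where it is integrable. So Lemma \ref{point} gives the claim.
\end{proof}

\subsection{The quotient}
Let $A/\Q$ be the elliptic curve $y^2=x^3+1$ if $\kappa=4$, and $y^2=x^3-x$ if $\kappa=6$. It has good reduction at the primes dividing $N$.
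Its geometric endomorphism ring is $\mathcal O=\Z[z_0]$, and the period lattice of $\xi=dx/2y$ is $\varpi\mathcal O$ for some $\varpi\in\C^\times$.
Let $u$ generate $\mathcal O^\times$, which has order $2t$.

Let $\CC$ be the set of cyclic subgroups of order $N$ in $A(\overline\Q)$. It is in bijection with $\G_0(N)\bs SL_2(\Z)$.
If $C$ corresponds to $\gamma$ and $f\in\Lambda_K$, the value of $f$ in the sense of \cite{Ka} is
$$x_C(f)=f(A,C,\xi)=(2\pi i/\varpi)^K(f|\gamma)(z_0).$$
Since $f$ and $(A,\xi)$ are defined over $\Q$ and $f$ has weight $K$, we have
\begin{equation}\label{equiv}
\sigma(x_C(f))=x_{\sigma C}(f)\quad(\sigma\in{\rm Gal}(\overline\Q/\Q)),\qquad x_{uC}(f)=u^{-K}x_C(f).
\end{equation}

These values are algebraic integers. Indeed, the coefficients of $\prod_\gamma(X-(f|\gamma)^{12}/\Delta^K)$ are polynomials in $j$ with integral coefficients,
by their $q$-expansions. Moreover $j(z_0)\in\Z$, and $(2\pi i/\varpi)^{12}\Delta(z_0)$ is the discriminant of the Weierstrass equation of $A$.

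A form in $S_K(N)$ lies in $ES_k(N)$ exactly when all $(f|\gamma)(z_0)$ vanish. Hence, if $f_1,\dots,f_r\in\Lambda_K$ lift a basis of $Q$,
the $r\times\psi$ matrix $\mathbf X=(x_C(f_i))$ has rank $r$.

\begin{lem}\label{minor}
Let $p|N$, and let $v$ be any valuation of $\overline\Q$ with $v(p)=1$. Every $r\times r$ minor of $\mathbf X$ has valuation at least
$\frac{\psi}{2t}-O(\frac{\psi}{p})$.
\end{lem}
\begin{proof}
Embed $\overline\Q$ in $\overline\Q_p$ by $v$, and let $I$ be the inertia group. Write $\CC=\CC_p\times\CC'$, where the factors are the sets of cyclic subgroups of
orders $p$ and $N/p$. Then $|\CC'|=\psi/(p+1)$, and $I$ acts trivially on $\CC'$.

On $\CC_p$, the group $I$ acts through a surjection onto $(\mathcal O/p)^\times/\F_p^\times$, which is cyclic of order $b=p\pm1$.
For inert $p$ this is the description of inertia at a supersingular prime in \cite[\S1.11]{Se}. For split $p$, inertia acts by the
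cyclotomic character on one of the two $\mathcal O$-stable lines of $A[p]$, and trivially on the other.
Thus $\CC_p$ consists of one orbit $\CC_p^0$ of size $b$ and at most two fixed points. The stabilizer of a point of $\CC_p^0$ cuts out the
tame extension $\Q_p^{\rm ur}(\pi)$, where $\pi^b=p$.

Let $\mathcal U$ be an orbit of $I\times\langle u\rangle$ on $\CC_p^0\times\CC'$, and fix $C=(C_p,C')\in\mathcal U$. For $f\in\Lambda_K$ we can write
$$x_C(f)=\sum_{j=0}^{b-1}c_j(f)\pi^j,\qquad c_j(f)\in\Z_p^{\rm ur}.$$
By \eqref{equiv}, the restriction of the vector $(x_C(f))_{C\in\CC}$ to $\mathcal U$ is $\sum_jc_j(f)\mathbf v_j$, where the vector $\mathbf v_j$
does not depend on $f$ and its entries are $\pi^j$ times roots of unity. There are two cases, since $t$ is prime.
\begin{enumerate}
\item If $uC'\ne C'$, then $|\mathcal U|=tb$. We keep all $b$ indices $j$.
\item If $uC'=C'$, then $|\mathcal U|=b$. The image of $u$ in $(\mathcal O/p)^\times/\F_p^\times$ has order $t$.
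So there is $\sigma\in I$ with $\sigma C=uC$, and $\sigma\pi/\pi$ is a primitive $t$-th root of unity.
Since $\sigma(x_C(f))=u^{-K}x_C(f)$, we have $c_j(f)=0$ outside one class of $j$ modulo $t$, which does not depend on $f$.
We keep the $b/t$ indices in that class.
\end{enumerate}
In both cases we keep $|\mathcal U|/t$ indices, and the sum of $j/b$ over them is at least $\frac{|\mathcal U|}{2t}-\frac12$.

There are at most $|\CC'|$ such orbits, and at most $2|\CC'|$ points of $\CC$ lie outside them. For each of the latter we add a coordinate vector.
Then the rows of $\mathbf X$ are $\overline\Z_p$-linear combinations of $s$ vectors, the $i$-th of which has all entries of valuation at least $\theta_i$, where
$$s=\frac\psi t+O\Big(\frac\psi p\Big),\qquad 0\le\theta_i<1,\qquad \sum_{i=1}^s\theta_i\ge\frac{\psi}{2t}-O\Big(\frac\psi p\Big).$$
By the Cauchy--Binet formula, the valuation of an $r\times r$ minor is at least the sum of the $r$ smallest $\theta_i$. This sum is at least
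$\sum_i\theta_i-(s-r)$, and $s-r=O(\psi/p)$ by \eqref{rank}.
\end{proof}

\begin{prop}\label{lower}
For $\kappa\in\{4,6\}$ and every even $k\ge2$,
$$e(k+\kappa)\ge e(k)-O(k\psi\LL).$$
\end{prop}
\begin{proof}
The $r\times r$ minors of $\mathbf X$ are algebraic integers, not all zero. By \eqref{equiv} the Galois group permutes them up to sign.
Taking the norm of a nonzero minor and applying Lemma \ref{minor} at every place above $N$, we find a minor $M$ with
$$\log|M|\ge\sum_{p|N}\Big(\frac{\psi}{2t}-O\Big(\frac\psi p\Big)\Big)\log p=\frac{\kappa}{24}\psi\log N-O(\psi\LL).$$
By Lemma \ref{point}, the map $Q\otimes\C\to\C^\psi$ given by $f\mapsto(x_C(f))_C$ has norm at most $e^{O(k)}$.
Therefore $\log|M|\le\log\vol Q+O(k\psi)$. Since $\vol\Lambda_K=\vol(E\Lambda_k)\vol Q$, the proposition follows from Lemma \ref{sub}.
\end{proof}

\section{Interpolation at the cusps}\label{cusps}

\subsection{Forms with prescribed initial coefficients}

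\begin{lem}\label{interp}
Let $k\in\{2,4,14\}$ and $c\in\rho(S_{k+12}(N))$. There is $f\in S_{k+12}(N)$ with $\rho(f)=c$ and
$$\|f\|^2\ll\|c\|_*^2:=\sum_{w|N}\sum_{m=1}^w w\Big(\frac wm\Big)^{k+11}|c_{w,m}|^2 .$$
\end{lem}
\begin{proof}
We use the Petersson norm also for functions of even weight $l$ on $\G_0(N)$ which are not holomorphic. Let
$$\mathsf R=2i\partial_z+l/y,\qquad \mathsf L=-2iy^2\partial_{\bar z}$$
be the Maass operators, which raise and lower the weight by two. The formal adjoint of $\mathsf R$ is $-\mathsf L$, and
$\mathsf{RL}-\mathsf{LR}=l$ in weight $l$. So for a smooth $\phi$ of weight $l$, compactly supported modulo $\G_0(N)$,
\begin{equation}\label{bochner}
\|\mathsf R\phi\|^2=\|\mathsf L\phi\|^2+l\|\phi\|^2 .
\end{equation}
If $l=0$, then $\|\mathsf R\phi\|^2$ is the Dirichlet integral of $\phi$. Selberg's bound $\lambda_1\ge3/16$ \cite{Sel} then gives
\begin{equation}\label{selberg}
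\|\mathsf R\phi\|^2\ge\tfrac3{16}\|\phi-\phi_0\|^2,
\end{equation}
where $\phi_0$ is the mean value of $\phi$.

Fix a smooth function $\chi(y)$ which is $0$ for $y\le2$ and $1$ for $y\ge3$. The matrices $\gamma_w$ embed the cylinders $\{y>1\}/w\Z$
disjointly in $\G_0(N)\bs\HH$. Define a smooth function $F$ of weight $k+12$ by
$$F|\gamma_w=\chi(y)\sum_{m=1}^wc_{w,m}q^{m/w}\qquad(y>1)$$
on these cylinders, and by $0$ elsewhere. The function $\alpha=\mathsf L(F/\Delta)=\Delta^{-1}\mathsf LF$ has weight $k-2$. It is supported in the parts
$2\le y\le3$ of the cylinders, where $|\Delta|\gg1$. Parseval's identity gives $\|F\|\ll\|c\|_*$ and $\|\alpha\|\ll\|c\|_*$.

If $k=2$, then $\alpha$ has mean value zero. To see this, write $c=\rho(f_0)$. Then $\alpha=\mathsf L((F-f_0)/\Delta)$ and
$(F-f_0)/\Delta$ decays exponentially at the cusps, so Stokes' theorem applies.

By \eqref{bochner} if $k>2$, and by \eqref{selberg} if $k=2$, we get $|\langle\phi,\alpha\rangle|\ll\|\alpha\|\,\|\mathsf R\phi\|$ for all $\phi$ as above of weight $k-2$.
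The Riesz representation theorem yields a function $U$ of weight $k$ with $\|U\|\ll\|\alpha\|$ and $\mathsf LU=\alpha$ in the sense of distributions.
Put $f=F-\Delta U$. Then $f$ is holomorphic, and $\|f\|\ll\|c\|_*$ because $|\Delta|y^6$ is bounded. In particular $f$ is a cusp form.
In the part $y>3$ of each cylinder, $U$ is holomorphic and square integrable of weight $k\ge2$, so its expansion has only positive powers of $q$.
Hence all exponents in $\Delta U$ exceed $1$, and $\rho(f)=c$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper}
The following inequalities hold.
\begin{enumerate}
\item $e(14)\le e(2)+O(\psi)$ and $e(16)\le e(4)+O(\psi)$.
\item $e(k)\le e(14)+O(k^2\psi)$ if $k\ge14$ and $k\equiv2\pmod{12}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathbf e_{w,m}$ be the standard basis of $\Z^\psi$. Since $\sum_{m\le w}\log(w/m)\le w$, in each of the three weights of Lemma \ref{interp} we have
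\begin{equation}\label{sumnorm}
\sum_{w,m}\log\|\mathbf e_{w,m}\|_*\le\sum_{w|N}\frac w2\log w+O(\psi)\le\frac12\psi\log N+O(\psi).
\end{equation}

(1) Let $k\in\{2,4\}$. Multiplication by $\Delta$ has bounded norm, so $\log\vol(\Delta\Lambda_k)\le\log\vol\Lambda_k+O(\psi)$. It remains to prove
$$\log\vol(\Lambda_{k+12}/\Delta\Lambda_k)\le\tfrac12\psi\log N+O(\psi).$$
For $k=4$ this follows from Lemmas \ref{onto} and \ref{interp}, Hadamard's inequality and \eqref{sumnorm}.
For $k=2$ we argue in the same way with the following basis of the hyperplane lattice in Lemma \ref{onto}: the $\mathbf e_{w,m}$ with $m<w$, and the
$\mathbf e_{w,w}-w\mathbf e_{1,1}$ with $w>1$. This adds at most $\sum_{w|N}\log(2w)\ll\psi$ to \eqref{sumnorm}.

(2) Write $k=14+12J$ with $J\ge1$. By Lemma \ref{interp}, choose $f_{w,m}\in S_{26}(N)$ with $\rho(f_{w,m})=\mathbf e_{w,m}$ and
$\|f_{w,m}\|\ll\|\mathbf e_{w,m}\|_*$. For $0\le j<J$ put
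$$g_{j,w,m}=\Delta^jE_4^{3(J-1-j)}f_{w,m}\in S_k(N).$$
Multiplication by $E_4$ does not change $\rho$, so $\rho(g_{j,w,m}/\Delta^j)=\mathbf e_{w,m}$. Apply Lemma \ref{onto} and Hadamard's inequality to
each step of the filtration $\Lambda_k\supset\Delta\Lambda_{k-12}\supset\cdots\supset\Delta^J\Lambda_{14}$. This gives
\begin{equation}\label{filtr}
\log\vol\Lambda_k\le\log\vol\Lambda_{14}+\sum_{j,w,m}\log\|g_{j,w,m}\|+O(J\psi).
\end{equation}

To estimate these norms, fix $w,m$ and put $f=f_{w,m}$ and $\theta=m/w\le 1$. The function
$$\Phi(y)=\int_{-1/2}^{1/2}\sum_\gamma|(f|\gamma)(x+iy)|^2dx=\sum_{w'|N}\sum_{n\ge1}w'|a_{w',n}(f)|^2e^{-4\pi ny/w'}$$
involves only terms with $n/w'\ge\theta$. By Lemma \ref{point}, $\Phi(\sqrt3/2)\ll\|f\|^2$. Hence
$\Phi(y)\ll\|f\|^2e^{-4\pi\theta y}$ for $y\ge\sqrt3/2$. On $\mathcal F$ we have $|E_4|\ll1$ and $|\Delta|\ll e^{-2\pi y}$, so
$$\|g_{j,w,m}\|^2\le e^{O(k)}\|f\|^2\int_0^\infty e^{-4\pi(j+\theta)y}y^{k-2}dy\le e^{O(k)}\|f\|^2\Big(\frac{k}{j+\theta}\Big)^{k-1}.$$
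For each $w$,
$$\sum_{j=0}^{J-1}\sum_{m=1}^w\log\frac{k}{j+m/w}=\sum_{i=1}^{Jw}\log\frac{kw}{i}\le Jw\Big(1+\log\frac kJ\Big)\ll kw .$$
By \eqref{sumnorm}, the sum in \eqref{filtr} is therefore at most $\frac J2\psi\log N+O(k^2\psi)$. Since $\frac J2=\frac{k-14}{24}$, this proves (2).
\end{proof}

\section{Proofs of the main theorems}

\subsection{The lattice of cusp forms}
\begin{proof}[Proof of Theorem \ref{covol}]
We claim that
\begin{equation}\label{const}
e(k)=e(2)+O(k^2\psi\LL).
\end{equation}
Every even integer at least $4$ is a sum of $4$'s and $6$'s. So Proposition \ref{lower} gives $e(k)\ge e(2)-O(k^2\psi\LL)$ for $k\ge6$.
The same holds for $k=4$, because $e(4)\ge e(16)-O(\psi)$ by Proposition \ref{upper}.
For the opposite inequality, choose $k'\equiv2\pmod{12}$ with $k+4\le k'\le k+14$. Propositions \ref{lower} and \ref{upper} give
$$e(k)\le e(k')+O(k\psi\LL)\le e(2)+O(k^2\psi\LL).$$
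This proves \eqref{const}. By Corollary \ref{compare},
$$\log\vol L_k=e(k)-\frac{k(k-2)}{24}\psi\log N+O(k^2\psi\LL).$$
Taking $k=2$ and using Proposition \ref{two}, we get $e(2)=-\frac1{36}\psi\log N+O(\psi\LL)$. The theorem follows from \eqref{const}, since
$\frac1{36}+\frac{k(k-2)}{24}=\frac{3k^2-6k+2}{72}$.
\end{proof}

\subsection{Newforms}
Let $L_k^{\rm new}(N)$ be the intersection of $L_k(N)$ with the new subspace.

\begin{prop}\label{new}
We have
$$\log\vol L_k^{\rm new}(N)=-\frac{3k^2-6k+2}{72}\varphi(N)\log N+O(k^2N\LL^4).$$
\end{prop}
\begin{proof}
For $a|M|N$, let $L^a(M)$ be the lattice of forms in $L_k(M)$ which are new at every prime dividing $a$. Put $c(a,M)=\log\vol L^a(M)$, using the Petersson norm
of level $M$. Let $p$ be a prime with $ap|M$, and consider the maps
$$\iota(g_1,g_2)=g_1(z)+g_2(pz),\qquad \Theta(f)=(\Tr f,\Tr(f|W_p)),$$
where $\Tr f=f+p^{1-k/2}f|W_p|U_p$ is the trace from level $M$ to level $M/p$. Both maps have norm $O(\sqrt p)$.
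By Atkin--Lehner theory \cite{AL}, $\iota$ maps $L^a(M/p)^2\otimes\C$ isomorphically onto the orthogonal complement of $L^{ap}(M)$ in $L^a(M)\otimes\C$.
Likewise $\Theta$ maps $L^a(M)\otimes\C$ onto $L^a(M/p)^2\otimes\C$, with kernel $L^{ap}(M)\otimes\C$.

If $f\in L_k(M)$, then $p^kf|W_p\in L_k(M)$ by \eqref{exp} and Lemma \ref{val} applied to $f|W_p$. So $p^{2k}\Theta$ preserves integrality.
We obtain injections with finite cokernel
$$L^a(M/p)^2\xrightarrow{\ \iota\ }L^a(M)/L^{ap}(M)\xrightarrow{\ p^{2k}\Theta\ }L^a(M/p)^2 .$$
They have norm at most $p^{O(k)}$, and the lattices have rank $O(k\psi(M)/p)$. Hence
$$c(ap,M)=c(a,M)-2c(a,M/p)+O\Big(k^2\psi(M)\frac{\log p}{p}\Big).$$

Apply this to the primes dividing $N$ in turn, starting from $c(N,N)$. Put $\beta=\mu\tau$, where $\mu$ is the M\"obius function. Since
$\sum_{M|N}\tau(N/M)\psi(M)=\prod_{p|N}(p+3)\ll N\LL^3$, we get
$$c(N,N)=\sum_{M|N}\beta(N/M)\,c(1,M)+O(k^2N\LL^4).$$
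Now insert Theorem \ref{covol} for each $c(1,M)$. The result follows from the identity $\sum_{M|N}\beta(N/M)\psi(M)=\varphi(N)$ and the bound
\[
\sum_{M|N}\tau(N/M)\psi(M)\log\frac NM=\prod_{p|N}(p+3)\cdot\sum_{p|N}\frac{2\log p}{p+3}\ll N\LL^4 .\qedhere
\]
\end{proof}

\subsection{Hecke algebras}
\begin{proof}[Proof of Theorem \ref{disc}]
The pairing $(T,f)\mapsto a_{1,1}(Tf)$ identifies $L_k^{\rm new}(N)$ with ${\rm Hom}(\T_k(N),\Z)$. Let $(t_i)$ be a basis of $\T_k(N)$, and let $(g_i)$ be the dual basis.
A newform $f$ with eigenvalues $\lambda_f$ equals $\sum_i\lambda_f(t_i)g_i$, and $\disc\T_k(N)=\det(\lambda_f(t_i))^2$.
Distinct newforms are orthogonal. Comparing Gram determinants, as Abbes and Ullmo do in weight two, gives
\begin{equation}\label{gram}
\log\disc\T_k(N)=\sum_{f\in H_k(N)}\log\|f\|^2-2\log\vol L_k^{\rm new}(N).
\end{equation}

The Rankin--Selberg formula (cf. \cite{ILS}) gives $\|f\|^2\asymp N(4\pi)^{-k}\Gamma(k)L(1,{\rm Sym}^2f)$.
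Newforms of squarefree level and trivial character are not of CM type, so
$$(\log kN)^{-1}\ll L(1,{\rm Sym}^2f)\ll(\log kN)^3 .$$
The lower bound is in the appendix of \cite{HL}, and the upper bound is a standard consequence of Deligne's estimate.
Thus $\log\|f\|^2=k\log k+\log N+O(k+\LL)$. By \eqref{dim}, \eqref{gram} and Proposition \ref{new},
\begin{multline*}
\log\disc\T_k(N)=\frac{k-1}{12}\varphi(N)(k\log k+\log N)\\
+\frac{3k^2-6k+2}{36}\varphi(N)\log N+O(k^2N\LL^4).
\end{multline*}
This is the stated formula, because $(k-1)+\frac13(3k^2-6k+2)=k(k-1)-\frac13$. Its corollary follows on dividing by $d_{k,N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Put $d=d_{k,N}$, and embed $\T_k(N)$ in $\R^d$ by $T\mapsto(\lambda_f(T))_f$. The image has volume $(\disc\T_k(N))^{1/2}$.
By Deligne's estimate, $T_m$ has length at most $\sqrt d\,\tau(m)m^{(k-1)/2}$. We have $d,m_i\ll kN\LL$, and
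$\sum_{m\le X}\log\tau(m)\ll X\log\log(20X)$ for $X\ge1$. So by Hadamard's inequality and \eqref{dim},
$$\log\vol\Big(\sum_i\Z T_{m_i}\Big)\le\frac{k(k-1)}{24}\varphi(N)\log(kN)+O(k^2N\LL^4).$$
Subtracting half of the formula in Theorem \ref{disc} gives the result.
\end{proof}

\end{document}
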